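\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{subsection}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem{para}[equation]{}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bH}{\mathbb H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\X}{\widetilde X}
\newcommand{\Y}{\widetilde Y}
\newcommand{\Pa}{\mathrm{Path}^{\rm an}}
\newcommand{\Pt}{\mathrm{Path}^{\rm top}}
\newcommand{\ka}{\kappa^{\rm an}}
\newcommand{\kt}{\kappa^{\rm top}}

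\title[The geometric genus for arbitrary links]{The geometric genus of hypersurface singularities with arbitrary link}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
N\'emethi and Sigur\dh sson computed the geometric genus of superisolated and Newton non-degenerate singularities by path lattice cohomology, assuming that the link is a rational homology sphere. We drop this assumption. For a Newton non-degenerate hypersurface their identity holds if and only if all exceptional curves are rational, and a refined form of it always holds. For superisolated germs we determine exactly when the refined form holds. We also treat toric Weil divisors and complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $(X,0)$ be a complex normal surface singularity with geometric genus $p_g$. On a good resolution, consider sequences $\gamma$ of cycles which start at $0$, grow by one exceptional curve at a time, and end at or above the integral part of the anticanonical cycle. Each step of such a \emph{path} carries a line bundle $\cM_i$ on the curve just added (see Section~\ref{s:2} for the definitions). Put
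\[
\Pt=\min_\gamma eu(\bH^0(\gamma))=\min_\gamma\sum_i\max\{0,\chi(\cM_i)\},\qquad
\Pa=\min_\gamma\sum_i h^0(\cM_i).
\]
The first number is the minimal Euler characteristic of path lattice cohomology, an invariant of the link. The second is an upper bound for $p_g$ which depends only on the exceptional curves, their intersection points and their normal bundles. The two agree when all exceptional curves are rational.

N\'emethi and Sigur\dh sson proved that $p_g=\min_\gamma eu(\bH^0(\gamma))$ for superisolated and for Newton non-degenerate hypersurfaces \cite{NS1}. They later extended this to Gorenstein, and more generally $\Q$-Gorenstein pointed, Newton non-degenerate Weil divisors in toric threefolds \cite{NS2}. Both papers assume that the link is a rational homology sphere, that is, that the exceptional curves are rational and form a tree. Our main result has no hypothesis on the link.

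\begin{theorem}\label{th:main}
Let $(X,0)$ be a normal surface singularity of one of the following types:

(a) a superisolated singularity such that every irreducible component of the projectivized tangent cone is smooth or rational cuspidal;

(b) a hypersurface in $\C^3$ with non-degenerate Newton principal part;

(c) a Newton non-degenerate Weil divisor of conic type in an affine toric threefold (for example, one which is $\Q$-Cartier or Gorenstein);

(d) a Newton non-degenerate complete intersection whose Newton polyhedra are convenient and nested (for example, convenient and homothetic).

\noindent Then $p_g=\Pa$. Moreover $p_g\geq\min_\gamma eu(\bH^0(\gamma))$, with equality if and only if all exceptional curves are rational.
\end{theorem}

The terms in (c) and (d) are explained in Definition~\ref{def:cond}. Part (b) decides the identity of \cite{NS1} for every Newton diagram: it holds exactly when no two-dimensional face has an interior lattice point, however many cycles the resolution graph has. Parts (c) and (d) go beyond \cite{NS2} even for rational homology spheres.

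The restrictions in (a), (c) and (d) cannot be omitted. For superisolated germs we find a necessary and sufficient condition for $p_g=\Pa$ (Theorem~\ref{th:SI}). It fails for a sextic whose link has first Betti number one. We also construct a normal Newton non-degenerate Weil divisor with rational homology sphere link and $p_g<\min_\gamma eu(\bH^0(\gamma))$ (Theorem~\ref{th:ex}). For (d) see Example~\ref{ex:NO}.

\vspace{2mm}

Section~\ref{s:2} contains definitions, earlier results and examples. In Section~\ref{s:3} we show that both path bounds can be computed on any resolution, even one with singular exceptional curves. Section~\ref{s:SI} applies this to superisolated germs; the cuspidal components are handled by \cite{NS1}. Sections~\ref{s:NN} and~\ref{s:proof} treat the non-degenerate cases. As in \cite{NS1}, the path comes from a moving polyhedron, but toric vanishing replaces the classification of the faces. The last section contains the counterexample among Weil divisors.

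\section{Path bounds, earlier results, guiding examples}\label{s:2}

\subsection{Preliminaries: the geometric genus}
Let $\X\to X$ be a resolution, not necessarily good, of a small Stein representative. Write $E=\sum_vE_v$ for the reduced exceptional curve, $\omega$ for the canonical sheaf and $K$ for its class. The rational cycle $Z_K$ is defined by $(Z_K,E_v)=-(K,E_v)$, and $\chi(l)=-(l,l+K)/2$. Integral parts, minima and maxima of cycles are taken coefficientwise. Recall that a rational cycle $W$ with $(W,E_v)\leq0$ for all $v$ is effective.

By duality and Grauert--Riemenschneider vanishing (cf.\ \cite{La1}), every effective cycle $l$ satisfies
\begin{equation}\label{eq:pg}
h^1(\cO_l)=\dim\frac{H^0(\X,\omega(l))}{H^0(\X,\omega)}\ \leq\
\dim\frac{H^0(\X\setminus E,\omega)}{H^0(\X,\omega)}=p_g,
\end{equation}
with equality for $l\gg0$.

\subsection{The two path bounds}
For a line bundle on a smooth compact curve we define two \emph{costs}, $\ka=h^0$ and $\kt=\max\{0,\chi\}$. The letter $\kappa$ stands for either.

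Now let $C$ be any irreducible compact curve on a smooth surface, with normalization $\nu:\bar C\to C$. Let $\mu_1,\mu_2,\ldots$ be the multiplicities of its singular points, including the infinitely near ones. The maximal ideal of the $i$-th point defines an effective divisor $F_i$ of degree $\mu_i$ on $\bar C$. For a line bundle $\cM$ on $C$ set
\begin{equation}\label{eq:cost}
\kappa(\cM)=\min_{0\leq m_i<\mu_i}\Big\{\kappa\big(\nu^*\cM(-\textstyle\sum_im_iF_i)\big)+\sum_i\binom{m_i+1}{2}\Big\}.
\end{equation}

A \emph{path to $Z$} is a sequence of cycles $\gamma=\{l_i\}_{i=0}^t$ with $l_0=0$, $l_t=Z$ and $l_{i+1}=l_i+E_{v(i)}$. Its $i$-th step carries the line bundle $\cM_i=\omega(l_{i+1})|_{E_{v(i)}}$. We put $\kappa(\gamma)=\sum_i\kappa(\cM_i)$, and we let $P(Z)$ be the minimum of $\kappa(\gamma)$ over all paths to $Z$.

On a good resolution $\cM_i$ is Serre dual to $\cO_{E_{v(i)}}(-l_i)$. Hence
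\begin{equation}\label{eq:eu}
\kt(\gamma)=\sum_i\max\{0,\chi(l_i)-\chi(l_{i+1})\}=eu(\bH^0(\gamma)),
\end{equation}
where $\bH^0(\gamma)$ is the path lattice cohomology for the weight function $\chi$; see \cite[3.5.2]{Nlat} or \cite[\S2.3]{NS1}. We need nothing about $\bH^0(\gamma)$ beyond this formula.

The \emph{jump} of the $i$-th step is $\dim H^0(\omega(l_{i+1}))/H^0(\omega(l_i))$, that is, the rank of the restriction $H^0(\X,\omega(l_{i+1}))\to H^0(\cM_i)$. By (\ref{eq:pg}) the jumps add up to $h^1(\cO_Z)$. A step is \emph{exact} if its jump equals $\ka(\cM_i)$, and a path is exact if all its steps are.

\begin{proposition}\label{prop:path}
(i) For either cost, $P(Z)$ has the same value for all resolutions and all effective $Z\geq\lfloor Z_K\rfloor$. We denote the two values by $\Pa$ and $\Pt$.

(ii) The jump of a step is at most $h^0(\cM_i)$, and $h^0(\cM_i)\leq\ka(\cM_i)$. Thus $p_g\leq\Pa$. Equality holds if there is an exact path to some effective $Z\geq\lfloor Z_K\rfloor$. Conversely, if equality holds, then there is an exact path to every such $Z$ with $h^1(\cO_Z)=p_g$.

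(iii) If $p_g=\Pa$, then $p_g\geq\Pt$, with equality if and only if all exceptional curves are rational.
\end{proposition}

The oriented link determines the minimal good resolution graph \cite{Ne}. By (\ref{eq:eu}) it therefore determines $\Pt$.

\subsection{Some known results and examples}
A \emph{superisolated} singularity \cite{Lu} is given by $f=f_d+f_{d+1}+\cdots$, with $f_k$ homogeneous of degree $k$, where $C=\{f_d=0\}\subset\PP^2$ is reduced and $f_{d+1}$ vanishes at no singular point of $C$. We assume $d\geq3$; for $d=2$ the germ is a rational double point and all our invariants vanish. We will use the following part of the main theorem of \cite{NS1}, which rests on \cite{BL} and \cite{NR}.

\begin{theorem}[\cite{NS1}]\label{th:NS}
If $(X,0)$ is superisolated and $C$ is an irreducible rational cuspidal curve, then $p_g=\Pt$.
\end{theorem}

In the Newton non-degenerate case, \cite{NS1,Si,NS2} construct a `diagonal' computation sequence and count lattice points in the few types of polygons which occur for rational homology spheres. We borrow the idea of this sequence, but we do not use their results. Some limits of the theory were known.

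\begin{example}
The germs $x^2+y^3+z^{18}=0$ and $z^2=y(x^4+y^6)$ are Newton non-degenerate. They share a link, and their geometric genera are $3$ and $2$ \cite[\S2.1]{NS1}. So once an elliptic exceptional curve is allowed, no invariant of the link can replace $\Pa$ in Theorem~\ref{th:main}(b).
\end{example}

\begin{example}\label{ex:NO}
The splice type complete intersection
\[x_1^2+x_2^3+x_3x_4^2=x_3^2+x_4^3+x_1x_2^2=0\]
has an integral homology sphere link. N\'emethi and Okuma showed that $p_g=3$ and $\Pt=4$ \cite{NO}. Add generic multiples of high powers of all variables to both equations. By finite determinacy the germ does not change. The new system is convenient. It is also non-degenerate, because the six displayed coefficients can be made generic by rescaling the variables and the equations. Thus `nested' cannot be omitted from Theorem~\ref{th:main}(d).
\end{example}

\subsection{The identity for arbitrary links}
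We first spell out the topological content of Theorem~\ref{th:main}(b).

\begin{corollary}
Let $f\in\C\{z_1,z_2,z_3\}$ be a Newton non-degenerate isolated singularity, and assume that no two-dimensional face of its Newton diagram has an interior lattice point. Then $p_g=\min_\gamma eu(\bH^0(\gamma))$, and no normal surface singularity with the same link has larger geometric genus. Among such germs, the link also determines the Milnor number and the signature.
\end{corollary}

\begin{proof}
The exceptional curves of a toric resolution are rational, except that the curve of a two-dimensional face has genus equal to the number of its interior lattice points \cite{Oka}. Apply Theorem~\ref{th:main}(b), Proposition~\ref{prop:path}(ii), and the formulae of Laufer and Durfee recalled in \cite[\S2.1]{NS1}.
\end{proof}

\begin{example}
Let $f=\sum_{k=0}^d(a_kx^k+b_ky^k)z^{(d-k)^2}$ with generic coefficients. Each face lies between two consecutive planes $p_1+p_2=k$, so the corollary applies. The inner edges have lattice lengths $1,\ldots,d-1$, so the resolution graph has $\binom{d-1}2$ independent cycles.
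\end{example}

For an irreducible plane curve $C$ define the \emph{excess}
\[e_C(k)=\ka(\cO_C(k))-h^0(\cO_C(k))\geq0\qquad(k\in\Z).\]
If $C$ is rational of degree $d$, this is a function of $d$, $k$ and the multiplicities alone, since
\begin{equation}\label{eq:rat}
\ka(\cO_C(k))=\min_{0\leq m_i<\mu_i}\Big\{\max\{0,\,kd+1-\textstyle\sum_im_i\mu_i\}+\sum_i\binom{m_i+1}2\Big\}.
\end{equation}
For cuspidal curves, the analogous property of the zeroth lattice cohomology is due to Bodn\'ar and N\'emethi \cite{BoN}.

\begin{theorem}\label{th:SI}
Let $(X,0)$ be any superisolated singularity, and let $C$ have $r$ irreducible components. Then $p_g=\Pa$ if and only if, for each $n=0,\ldots,d-3$, the components can be numbered $C_1,\ldots,C_r$ (depending on $n$) so that
\[e_{C_j}\big(n-\textstyle\sum_{i<j}\deg C_i\big)=0\qquad\text{for all }j.\]
If $C$ is irreducible, then $\Pa=p_g+\sum_{k=0}^{d-3}e_C(k)$.
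\end{theorem}

\begin{example}\label{ex:SI}
(a) For every arrangement of lines and conics one has $p_g=\min_\gamma eu(\bH^0(\gamma))$.

(b) There is an irreducible sextic whose only singularity is $A_{19}$ \cite{Ya}. It is rational, with $\mu_1=\cdots=\mu_{10}=2$, and the link has first Betti number one. For $k=0,1,2,3$ formula (\ref{eq:rat}) gives $1,4,7,10$, while $h^0(\cO_C(k))=1,3,6,10$. Hence $p_g=20$ and $\min_\gamma eu(\bH^0(\gamma))=22$.

(c) If two lines are added to this sextic, the identity holds again. One lists the lines first for $n=1,2$, and last for the other values of $n$ (see \ref{ss:a}).
\end{example}

\section{The proof of Proposition~\ref{prop:path}}\label{s:3}

\subsection{Costs and blowing up}
From (\ref{eq:cost}) we see that $\kappa(\cM)=0$ if $\deg\cM<0$, and that every effective Cartier divisor $D$ on $C$ satisfies
\begin{equation}\label{eq:lip}
\kappa(\cM)-\deg D\leq\kappa(\cM(-D))\leq\kappa(\cM).
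\end{equation}
Put $\Phi(m)=\binom{m+1}2$ for $m\geq0$ and $\Phi(m)=0$ for $m<0$.

\begin{lemma}\label{lem:blow}
Let $\sigma$ be the blow-up of a point $x$ of multiplicity $\mu\geq1$ on $C$, with exceptional curve $F$. Let $\cM^{(m)}=\sigma^*\cM(-mF)$, a line bundle on the strict transform $C'$. Then
\[\kappa(\cM)\leq\kappa(\cM^{(m)})+\Phi(m)-\Phi(m-\mu)\qquad\text{for all }m\in\Z,\]
with equality for some $0\leq m<\mu$. Moreover $h^0(\cM)\leq\ka(\cM)$.
\end{lemma}

\begin{proof}
By definition, $\kappa(\cM)$ is the minimum of the right hand side over $0\leq m<\mu$. For $m<0$ the right hand side is at least its value at $0$, by (\ref{eq:lip}). For $m\geq\mu$, passing from $m-1$ to $m$ raises $\Phi(m)-\Phi(m-\mu)$ by $\mu$ and lowers $\kappa(\cM^{(m)})$ by at most $\mu$. This proves the first claim.

The sections of $\cM$ lying in $\mathfrak m_x^m\cM$ form a subspace of codimension at most $\Phi(m)$, which injects into $H^0(\cM^{(m)})$. The last claim follows by induction on the number of infinitely near singular points.
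\end{proof}

\subsection{The proof of (i)}
The first two paragraphs adapt \cite[\S2.3]{NN}, which treats good resolutions with rational homology sphere link.

\begin{para}{\bf Monotonicity.}
Let $0\leq Z\leq Z'$ and let $\{l_i\}$ be a path to $Z'$. The cycles $\min\{l_i,Z\}$, without repetitions, form a path to $Z$. When this path adds $E_v$, the effective cycle $l_{i+1}-\min\{l_{i+1},Z\}$ does not contain $E_v$. By (\ref{eq:lip}) the new step costs no more than the old one. So $P(Z)\leq P(Z')$.
\end{para}

\begin{para}{\bf Stabilization.}
Start from any $l=Z'\geq0$, and remove a curve $E_v$ of the support of $l$ as long as one with $(K+l,E_v)<0$ exists. Read backwards, these steps cost nothing. We end at some $l\geq0$ with $P(Z')\leq P(l)$ and $(K+l,E_v)\geq0$ on the support of $l$.

If $(K+l,E_w)<0$ for some other curve, then $(K,E_w)<0$. So $E_w$ is a smooth rational $(-1)$-curve, and it is disjoint from $l$. Contracting it does not change the other coefficients of $Z_K$. After finitely many contractions $(K+l,E_w)\geq0$ for all $w$, and then $l\leq Z_K$. Hence $l\leq\max\{0,\lfloor Z_K\rfloor\}$ on the original resolution. By monotonicity, $P(Z)=\sup_{Z'}P(Z')$ for every effective $Z\geq\lfloor Z_K\rfloor$.
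\end{para}

\begin{para}{\bf Change of resolution.}
Let $\sigma:\X'\to\X$ be the blow-up of $x\in E$, with exceptional curve $F$. The cycles $\sigma^*Z$ are cofinal, so it suffices to prove $P(\sigma^*Z)=P(Z)$.

For a cycle $l'$ on $\X'$ define $m=m(l')$ by $K'+l'=\sigma^*(K+\sigma_*l')-mF$. Pullbacks have $m=-1$. Adding $F$ changes $m$ to $m-1$, and costs $\max\{0,m\}=\Phi(m)-\Phi(m-1)$. Adding the strict transform of a curve $C$ of multiplicity $\mu\geq0$ at $x$ raises $m$ by $\mu$. This step carries $\cM^{(m)}$, where $m$ is the new value and $\cM$ belongs to the corresponding step on $\X$.

Push forward a path to $\sigma^*Z$. By Lemma~\ref{lem:blow}, the cost of each surviving step grows by at most the increase of $\Phi(m)$ in that step. Since $\Phi(m)=0$ at both ends, these increases add up to the cost of the steps along $F$, which disappear. So $P(Z)\leq P(\sigma^*Z)$.

Conversely, consider a step from $l$ to $l+C$. If $\mu=0$, it lifts unchanged. Otherwise choose $0\leq m<\mu$ with equality in Lemma~\ref{lem:blow}. Starting from $\sigma^*l$, add $F$ exactly $\mu-1-m$ times, then add $C'$, then add $F$ another $m+1$ times. We reach $\sigma^*(l+C)$ at cost $0+\kappa(\cM^{(m)})+\Phi(m)=\kappa(\cM)$. So $P(\sigma^*Z)\leq P(Z)$.
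\end{para}

\subsection{The proofs of (ii) and (iii)}
Part (ii) follows from Lemma~\ref{lem:blow}, (\ref{eq:pg}) and (i). For (iii), note that $\kt\leq\ka$, with equality on rational curves. It remains to show that $\Pt<p_g$ if $p_g=\Pa$ and some $E_v$ has genus $g>0$.

Work on a good resolution and fix $Z\gg0$. Consider the sequences
\[0\to\cO_{E_{v(i)}}(-l_i)\to\cO_{l_{i+1}}\to\cO_{l_i}\to0.\]
They show that a path to $Z$ is exact if and only if each of its cycles $l$ has the property
\[(*)\qquad H^0(\cO_Z)\to H^0(\cO_l)\ \text{ is onto}.\]
Reduced connected cycles satisfy $(*)$. If $l>0$ satisfies $(*)$, then so does $\max\{l,E\}$. Indeed, this cycle arises from $l$ by repeatedly adding a curve which meets the support but is not part of it, so $H^0(\cO_{\max\{l,E\}})$ injects into $H^0(\cO_l)$.

Given an exact path $\{l_i\}$, we now form a new one. It starts with $E_v$, reaches $E$ through reduced connected cycles, and continues along $\max\{l_i,E\}$. It is exact, so its analytic cost is $p_g$. Its first step has $\ka=g$ and $\kt=g-1$. Hence $\Pt<p_g$. \qed

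\section{The proofs of Theorems~\ref{th:SI} and~\ref{th:main}(a) for superisolated singularities}\label{s:SI}

\subsection{The exact paths}
The blow-up of the origin is a resolution $\X$ with exceptional curve $C$ \cite{Lu}. One has $\cO(-C)|_C=\cO_C(1)$ and $\omega\simeq\cO(-Z_K)$, where $Z_K=(d-2)C$. In particular $h^1(\cO_{Z_K})=p_g$.

Let $C_j=\{g_j=0\}$ have degree $d_j$. For a set $J$ of indices write $C_J=\sum_JC_j$, $d_J=\sum_Jd_j$ and $g_J=\prod_Jg_j$. For $i\neq j$ the scheme $C_i\cap C_j$ is the same in $\X$ as in $\PP^2$, so $\cO_{\X}(C_i)|_{C_j}\simeq\cO_{C_j}(d_i)$.

We read a path to $Z_K$ backwards, through the cycles $z=Z_K-l$. The step from $z$ to $z+C_j$ carries $\cM=\cO(-z)|_{C_j}$, and its jump is the rank of $H^0(\X,\cO(-z))\to H^0(\cM)$.

\begin{lemma}\label{lem:SI}
Let $z=nC+C_J$, where $n\geq0$ and $C_J\neq C$, and assume $z+C_j\leq Z_K$.

(i) If $j\notin J$, the analytic cost of the step exceeds its jump by $e_{C_j}(n-d_J)$.

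(ii) If $j\in J$, the step is not exact.
\end{lemma}

\begin{proof}
(i) Here $\cM\simeq\cO_{C_j}(n-d_J)$. For a form $u$ of degree $n-d_J$, the function $g_Ju$ is a section of $\cO(-z)$. Its restriction to $C_j$ is zero only if $g_j$ divides $u$. So the jump is $h^0(\cM)$.

(ii) Let $I$ be the complement of $J$, and put $k=n+1+d_I$. Then $\cM\simeq\cO_{C_j}(k)$, and $n+2\leq d-2$. Let $u\in\cO_{\C^3,0}$ represent a section of $\cO(-z)$. As $n<d$, its expansion has the form $u=g_Ju'+u_{n+1}+\cdots$, with $u'$ homogeneous of degree $n-d_J$. On $X$ we have
\[g_Iu=g_Iu-fu'=(g_Iu_{n+1}-f_{d+1}u')+(\text{terms of degree}>k).\]
Multiplication by $g_I$ maps $\cO(-z)$ to $\cO(-kC)$, isomorphically at a general point of $C_j$. So the jump is at most the dimension of the degree $k$ part of the ideal $(g_I,f_{d+1})$ in $\C[z_1,z_2,z_3]/(g_j)$.

The forms $g_j,g_I,f_{d+1}$ have no common zero in $\PP^2$. They define an Artinian complete intersection of socle degree $d_j+d_I+d-2\geq k$, which is therefore non-zero in degree $k$. Hence the jump is smaller than $h^0(\cM)$.
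\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:SI}]
By Proposition~\ref{prop:path}(ii), $p_g=\Pa$ if and only if some path to $Z_K$ is exact. By Lemma~\ref{lem:SI}(ii) and induction, an exact path goes from $z=nC$ to $z=(n+1)C$ by adding every component once, for $n=0,\ldots,d-3$. Lemma~\ref{lem:SI}(i) now gives the criterion. If $C$ is irreducible there is only one path, and the same lemma gives its cost.
\end{proof}

\subsection{The proof of Theorem~\ref{th:main}(a)}\label{ss:a}
Let $C$ be an irreducible plane curve of degree $d$. Then $e_C(k)=0$ for $k\leq0$: take all $m_i=0$. Also $e_C(k)=0$ for $k\geq d-3$. To see this, take $m_i=\mu_i-1$. The bundle on $\bar C$ becomes $\omega_{\bar C}\otimes\nu^*\cO(k-d+3)$, and $\sum_i\binom{\mu_i}2$ is the difference between the arithmetic genera of $C$ and $\bar C$. The claim follows by Riemann--Roch.

If $C$ is smooth, then $e_C$ vanishes identically. If $C$ is rational cuspidal, then Theorem~\ref{th:NS} and the last formula of Theorem~\ref{th:SI} give $\sum_{k=0}^{d-3}e_C(k)=0$, so again $e_C$ vanishes identically. Part (a) follows from Theorem~\ref{th:SI} and Proposition~\ref{prop:path}(iii). \qed

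\section{Preliminaries on Newton non-degenerate singularities}\label{s:NN}

\subsection{The toric resolution}
Let $N$ be a lattice of rank $c+2\geq3$, with dual $N^*$. We write the pairing as $p(\rho)$ or $\rho(p)$. Let $\Sigma\subset N_\R$ be a strictly convex rational cone of full dimension, and let $(Y,0)$ be its affine toric variety, with monomials $z^p$.

Consider non-zero $f_1,\ldots,f_c\in\cO_{Y,0}$. The Newton polyhedron $\Gamma_+(f_j)$ is the convex hull of ${\rm supp}(f_j)+\Sigma^\vee$. Its support function $\phi_j(\rho)=\min_{p\in\Gamma_+(f_j)}p(\rho)$ is concave on $\Sigma$. Put $\phi_J=\sum_{j\in J}\phi_j$ for $J\subset\{1,\ldots,c\}$, and $\phi=\sum_j\phi_j$.

The system is \emph{non-degenerate} if, for each weight in the interior of $\Sigma$, the initial forms have independent differentials at their common zeros in the torus. We assume this. We let $X$ be the closure of the common zero set of the $f_j$ in the torus, and we assume that $(X,0)$ is a normal surface singularity. For $c=1$ these germs are the normal Newton non-degenerate Weil divisors of \cite{NS2}.

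Let $\triangle$ be a regular subdivision of $\Sigma$ on whose cones all $\phi_j$ are linear, and let $\Y\to Y$ be the associated modification. We identify a ray $\rho$ of $\triangle$ with its primitive generator and denote its divisor by $D_\rho$. A ray is \emph{inner} if it lies in the interior of $\Sigma$; then $D_\rho$ is compact. For a real function $\psi$, linear on the cones of $\triangle$, put
\[\cL(\psi)=\cO_{\Y}\big(-\textstyle\sum_\rho\lceil\psi(\rho)\rceil D_\rho\big).\]
Thus $z^p$ is a section of $\cL(\psi)$ if and only if $p\geq\psi$ on $\Sigma$.

Each $f_j$ is a section of $\cL(\phi_j)$. Near the fibre over $0$, these sections cut out a smooth surface $\X$ transversal to all orbits \cite{Kh,Oka}. It is a good resolution of $X$. Its exceptional curve is the union of the smooth curves $E(\tau)=D_\tau\cap\X$ with $\tau$ inner. These may be empty or disconnected.

Let $\Omega$ be the invariant volume form of the torus. Taking the residue of $g\,\Omega/(f_1\cdots f_c)$ identifies $\cL(\phi)(-\sum D_\rho)|_{\X}$ with $\omega$. The form $\omega_p$ obtained from $g=z^p$ has divisor
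\begin{equation}\label{eq:div}
{\rm div}(\omega_p)=\sum_\rho\big(p(\rho)-\phi(\rho)-1\big)\,D_\rho|_{\X}.
\end{equation}

\begin{para}\label{par:adj}
Assume $c=1$. A ray $\rho\subset\partial\Sigma$ is an \emph{end} if $D_\rho$ meets $\X$. Equivalently, $\rho$ attains its minimum on $\Gamma_+(f_1)$ along some compact edge. So the ends do not depend on $\triangle$.

Since $Y$ is Cohen--Macaulay, dualizing $0\to\cO_Y(-X)\to\cO_Y\to\cO_X\to0$ shows that the residue maps $\omega_Y(X)$ onto $\omega_X$. Therefore \emph{the $\cO_{X,0}$-module of holomorphic $2$-forms on $X\setminus0$ is generated by those $\omega_p$ with $p(\rho)>\phi(\rho)$ for all extremal rays $\rho$ of $\Sigma$.}
\end{para}

\subsection{Two conditions on the Newton polyhedra}

\begin{definition}\label{def:cond}
(i) For $c=1$, the germ $X$ is \emph{of conic type} if there is $q\in N^*_\Q$ such that
\begin{equation}\label{eq:conic}
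\phi(\rho)\leq q(\rho)<\phi(\rho)+1
\end{equation}
holds for all extremal rays $\rho$ of $\Sigma$, or else holds for all ends $\rho$.

(ii) The polyhedra $\Gamma_+(f_j)$ are \emph{convenient} if every $\phi_j$ vanishes on $\partial\Sigma$. They are \emph{nested} if $\phi_I-\phi_J$ is concave or convex on $\Sigma$ for any two subsets $I,J$.
\end{definition}

The first alternative in (i) says that the ideal of $X$ is a conic divisorial ideal in the sense of Bruns and Gubeladze \cite{BG}. It holds if $X$ is $\Q$-Cartier, since then $\phi$ agrees with some $q$ on the extremal rays. For an isolated hypersurface singularity in $\C^3$ one can take $q=0$.

The second alternative holds if some $p\in N^*_\Q$ satisfies $p(\rho)=\phi(\rho)+1$ for all ends: subtract from $p$ a small interior point of $\Sigma^\vee$. This includes the Gorenstein case, where by \ref{par:adj} a single $\omega_p$ generates $\omega_X$.

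For $c=2$, nested means that one polyhedron is a Minkowski summand of the other.

\begin{lemma}\label{lem:conic}
Let $X$ be of conic type, with $q$ as above.

(i) If $p\in N^*$ satisfies $p(\rho)>\phi(\rho)$ for every ray $\rho$ with $q(\rho)\geq\phi(\rho)$, then $\omega_p$ is holomorphic on $\X\setminus E$.

(ii) If $\tau$ is inner and $q(\tau)\geq\phi(\tau)$, then the coefficients of $Z_K$ along $E(\tau)$ are smaller than $1$.
\end{lemma}

\begin{proof}
Part (i) follows from \ref{par:adj} in the first alternative, and from (\ref{eq:div}) in the second.

For (ii) we claim that $q(\rho)<\phi(\rho)+1$ for every end $\rho$. This needs proof only in the first alternative, when $\rho$ is interior to a facet of $\Sigma$, spanned by $\rho_1,\rho_2$ say. In the rank two lattice of this facet put $\alpha=|\det(\rho_1,\rho_2)|$ and $\alpha_i=|\det(\rho_i,\rho)|$, so that $\alpha\rho=\alpha_2\rho_1+\alpha_1\rho_2$.

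Let $[a,b]$ be a compact edge on which $\rho$ is minimal. The integral form $b-a$ vanishes on $\rho$. It does not vanish on the whole facet, because $\pm(b-a)\notin\Sigma^\vee$. After exchanging $a$ and $b$ if necessary, we get $b(\rho_1)\geq a(\rho_1)+\alpha_1$. Hence
\[\alpha\phi(\rho)=\alpha\,b(\rho)\geq\alpha_2(\phi(\rho_1)+\alpha_1)+\alpha_1\phi(\rho_2).\]
Combined with (\ref{eq:conic}) for $\rho_1$ and $\rho_2$, this gives
\[\alpha\big(q(\rho)-\phi(\rho)\big)<\alpha_1+\alpha_2-\alpha_1\alpha_2\leq1,\]
which proves the claim.

Add to $q$ a small rational interior point of $\Sigma^\vee$, so that the resulting $q'$ still satisfies the claim. Put $W=\sum_{\tau\text{ inner}}(1+\phi(\tau)-q'(\tau))E(\tau)$. Up to numerical equivalence, (\ref{eq:div}) also represents $K$ for $p=q'$. So $(K+W,E_v)\leq0$ for all $v$, that is, $(W-Z_K,E_v)\leq0$. Thus $Z_K\leq W$, and (ii) follows because $q'(\tau)>q(\tau)$.
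\end{proof}

\subsection{A vanishing lemma}
The next lemma is a form of the vanishing theorems of Demazure and Batyrev--Borisov, cf.\ \cite[Chapter 9]{CLS}.

\begin{lemma}\label{lem:van}
Let $D$ be a smooth compact toric variety of dimension $m$. Let $\theta$ be a real function, linear on the cones of its fan, whose value on every primitive ray generator $\rho$ is a non-integer. If $\theta$ is concave or convex, then
\[H^i\big(D,\cO(-\textstyle\sum_\rho\lceil\theta(\rho)\rceil D_\rho)\big)=0\qquad\text{for }0<i<m.\]
\end{lemma}

\begin{proof}
Let $S$ be the simplicial $(m-1)$-sphere formed by the convex hulls of the generators of the cones. By \cite[Theorem 9.1.3]{CLS}, the part of $H^i$ of weight $p$ is $\widetilde H^{i-1}(V_p,\C)$, where $V_p\subset S$ is the full subcomplex on the vertices with $p(\rho)<\theta(\rho)$. The function $p-\theta$ is affine on simplices and non-zero at the vertices. So both $S\cap\{p<\theta\}$ and $S\cap\{p\leq\theta\}$ deformation retract onto $V_p$.

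If $\theta$ is concave, then $\{p<\theta\}$ is a convex cone avoiding $0$. Hence $V_p$ is empty or contractible. If $\theta$ is convex, then for the same reason $S\cap\{p>\theta\}$ is empty or contractible. By Alexander duality its complement is all of $S$ or is acyclic. In each case $\widetilde H^{i-1}(V_p,\C)=0$ for $0<i<m$.
\end{proof}

\section{The proof of Theorem~\ref{th:main}(b), (c) and (d)}\label{s:proof}

\subsection{The plan of the proof}
Part (b) is a special case of (c). By Proposition~\ref{prop:path} it suffices to find an exact path to a cycle above $\lfloor Z_K\rfloor$. We lower the function $\phi$ continuously, and read off the path from the resulting line bundles $\cL(\psi)$. A small irrational translation ensures that only one ray takes an integral value at a time. Lemma~\ref{lem:van} then shows that the sections met at each step come from monomials, and concavity shows that these monomials are global sections.

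\subsection{A single step}

\begin{lemma}\label{lem:step}
Let $\psi$ be linear on the cones of $\triangle$, and let $\tau$ be an inner ray. Assume that $\psi(\tau)\in\Z$ and that $\psi(\rho)\notin\Z$ for all rays $\rho\neq\tau$.

(i) If every $\psi-\phi_J$ is concave or convex near $\tau$, then the restriction $H^0(D_\tau,\cL(\psi))\to H^0(E(\tau),\cL(\psi))$ is onto.

(ii) If $\psi$ is concave on $\Sigma$, then $H^0(D_\tau,\cL(\psi))$ is spanned by monomials $z^p$ with $p\geq\psi$ on $\Sigma$.

(iii) If $\psi$ is convex near $\tau$, then $H^0(D_\tau,\cL(\psi))=0$.
\end{lemma}

\begin{proof}
(i) The divisor $D_\tau$ is a smooth compact toric variety of dimension $c+1$. Its fan is the image of the star of $\tau$ in $N_\R/\R\tau$. Fix $J$ and choose $p_0\in N^*$ with $p_0(\tau)=(\psi-\phi_J)(\tau)$. On the star of $\tau$, the function $\psi-\phi_J-p_0$ is the pullback of a function $\theta$ on $N_\R/\R\tau$. Being positively homogeneous, $\theta$ is concave or convex everywhere. It satisfies the hypotheses of Lemma~\ref{lem:van}, and the bundle in that lemma is $\cL(\psi-\phi_J)|_{D_\tau}$.

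The sections $f_1,\ldots,f_c$ cut out $E(\tau)$ in codimension $c$ in $D_\tau$. So $\cL(\psi)|_{E(\tau)}$ has a Koszul resolution with terms
\[\mathcal K_k=\bigoplus_{|J|=k}\cL(\psi-\phi_J)|_{D_\tau},\qquad0\leq k\leq c.\]
By Lemma~\ref{lem:van}, $H^k(\mathcal K_k)=0$ for $1\leq k\leq c$. This gives the surjectivity.

(ii), (iii) The space $H^0(D_\tau,\cL(\psi))$ is spanned by the $z^p$ with $p(\tau)=\psi(\tau)$ and $p(\rho)\geq\psi(\rho)$ for the rays $\rho$ adjacent to $\tau$. For such $p$, the function $p-\psi$ has the local minimum $0$ at $\tau$. In case (ii) this function is convex, so the minimum is global. In case (iii) it is concave near $\tau$, so it vanishes near $\tau$. Then $\psi(\rho)=p(\rho)\in\Z$ for the adjacent rays, which is excluded.
\end{proof}

\subsection{Sweeps}

\begin{definition}\label{def:sweep}
A \emph{sweep} is a family $\{\Psi_s\}_{s\geq0}$ of functions on $\Sigma$, linear on the cones of $\triangle$, with the following properties.

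(S1) $\Psi_0=\phi$. For each integer $k\geq0$, the function $\Psi_k$ is rational on the rays, and $\Psi_s$ is affine and non-increasing in $s\in[k,k+1]$.

(S2) Let $\tau$ be inner with $\Psi_s(\tau)<\phi(\tau)$. Then every $\Psi_s-\phi_J$ is concave or convex near $\tau$. Moreover, $\Psi_s$ is either concave on $\Sigma$ or convex near $\tau$.

(S3) If $p\in N^*$ and $p(\rho)>\Psi_s(\rho)$ for all rays $\rho$, then $\omega_p$ is holomorphic on $\X\setminus E$.

(S4) For each inner $\tau$, either $\Psi_s(\tau)\to-\infty$ as $s\to\infty$, or the coefficients of $Z_K$ along $E(\tau)$ are smaller than $1$.
\end{definition}

\begin{proposition}\label{prop:sweep}
If a sweep exists, then $p_g=\Pa$.
\end{proposition}

\begin{proof}
Choose $\epsilon\in N^*_\R$ which is irrational on every non-zero element of $N_\Q$ and satisfies $0<\epsilon(\rho)<1$ for all rays. Put
\[\psi_s=\Psi_s+\epsilon,\qquad a_\rho(s)=\phi(\rho)+1-\lceil\psi_s(\rho)\rceil,\qquad l(s)=\sum_{\tau\text{ inner}}a_\tau(s)E(\tau).\]
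Each $a_\rho$ starts at $0$, and it increases by one exactly at the times $s$ with $\psi_s(\rho)\in\Z$.

No such time belongs to two different rays $\rho,\rho'$. Indeed, on $[k,k+1]$ we can write $\Psi_s=A-sB$, with $A$ and $B$ rational on the rays. Suppose that $\psi_s(\rho)$ and $\psi_s(\rho')$ are integers. Then $B(\rho)$ and $B(\rho')$ are non-zero. Eliminating $s$, we find that $\epsilon$ is rational on $B(\rho')\rho-B(\rho)\rho'\neq0$, a contradiction.

So $l(s)$ grows by one $E(\tau)$ at a time. Let $s$ be such a time. Then $\Psi_s(\tau)<\phi(\tau)$, and
\[\cL(\psi_s)|_{\X}=\omega(l(s)+R),\]
where $R\geq0$ consists of non-compact curves. Hence $H^0(E(\tau),\omega(l(s)))$ injects into $H^0(E(\tau),\cL(\psi_s))$. By (S2) and Lemma~\ref{lem:step}, the latter space is spanned by the restrictions of forms $\omega_p$ with $p\geq\psi_s$ on $\Sigma$. By (S3) these forms are sections of $\omega(l(s))$. Therefore
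\[H^0(\X,\omega(l(s)))\to H^0(E(\tau),\omega(l(s)))\]
is onto.

Add the disjoint components of $E(\tau)$ one at a time. By this surjectivity the total jump of these steps equals their total analytic cost, so they are exact. We obtain an exact path to every $l(s)$. By (S4), $l(s)\geq\lfloor Z_K\rfloor$ for large $s$. Now apply Proposition~\ref{prop:path}(ii).
\end{proof}

\subsection{The construction of the sweeps}

\begin{para}{\bf The proof of (b) and (c).}
Let $q$ be as in Definition~\ref{def:cond}. Choose $\triangle$ so that $\min\{\phi,q\}$ is also linear on its cones, and put
\[\Psi_s=(1-s)\phi+s\min\{\phi,q\}.\]
Then (S1) holds. If $\Psi_s(\tau)<\phi(\tau)$, then $\Psi_s=(1-s)\phi+sq$ near $\tau$. So $\Psi_s-\phi=s(q-\phi)$ is convex near $\tau$, and for $s\geq1$ so is $\Psi_s$. For $s\leq1$, $\Psi_s$ is a convex combination of concave functions on $\Sigma$. This is (S2).

On a ray with $q(\rho)\geq\phi(\rho)$ we have $\Psi_s(\rho)=\phi(\rho)$ for all $s$. On every other ray $\Psi_s(\rho)\to-\infty$. Thus (S3) and (S4) follow from Lemma~\ref{lem:conic}. \qed
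\end{para}

\begin{para}{\bf The proof of (d).}
As the polyhedra are nested, the functions $\phi_J$ can be listed as $\Psi_0=\phi,\Psi_1,\ldots,\Psi_r=0$ with every $\Psi_k-\Psi_{k+1}$ concave. Continue with $\Psi_{r+k}=-k\phi$, and interpolate affinely.

For $s\leq s'$ the function $\Psi_s-\Psi_{s'}$ is concave and vanishes on $\partial\Sigma$, so it is non-negative. This gives (S1). It also gives (S2), because each $\phi_J$, including $\phi_\emptyset=0$, is a member of the family. Since $\Psi_s=\phi=0$ on $\partial\Sigma$, (S3) follows from (\ref{eq:div}). Finally $\phi>0$ on the inner rays, which gives (S4). \qed
\end{para}

\section{A normal Weil divisor for which the identity fails}

\subsection{The construction}
The ideal of a normal Weil divisor in $Y$ is a Cohen--Macaulay module, but such a module need not be conic \cite{Ba}. This leaves room for a counterexample.

\begin{theorem}\label{th:ex}
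There is a normal Newton non-degenerate Weil divisor in an affine toric threefold whose link is a rational homology sphere and for which $p_g<\min_\gamma eu(\bH^0(\gamma))$.
\end{theorem}

Consider the affine lattice of rank three
\[A=\{(x,y,s,t)\in\Z^4:\ x+y=s+t+7,\ \ (x,y,s,t)\equiv s\cdot(-2,2,1,-1)\bmod7\},\]
and let $N^*$ be its lattice of translations. Let $\Sigma$ be spanned by
\[\ell_1=6x-7s,\qquad\ell_2=3y-4s,\qquad\ell_3=3x-4t,\qquad\ell_4=6y-7t.\]
These forms are primitive, as one sees on $(-2,2,1,-1)$ and $(7,-7,0,0)$. They are positive on $(-1,-1,-1,-1)\in N^*_\R$, and their only linear relation on $N^*$ is $\ell_1+\ell_4=\ell_2+\ell_3$. So $\Sigma$ is the cone over a quadrilateral with diagonals $\{\ell_1,\ell_4\}$ and $\{\ell_2,\ell_3\}$.

Multiplying the equation by a monomial does not change $X$, so we may take exponents in $A$. Let $f$ be the sum of the four monomials with exponents
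\[(7,0,0,0),\quad(0,7,0,0),\quad(0,0,-7,0),\quad(0,0,0,-7).\]
These points form a simplex, so $f$ is non-degenerate. Each $\ell_i$ has minimum $0$ on the simplex. All data are symmetric under $(x,y,s,t)\mapsto(y,x,t,s)$.

\begin{para}{\bf The link.}
The inner normals of the simplex are $x$, $y$, $n=-s$ and $n'=-t$. Its support function bends along the six cones spanned by two of them. In $N$ we have $15n=3\ell_1+6\ell_2+4\ell_3+2\ell_4$, so $n$ and $n'$ are inner. The cone $\langle x,y\rangle$ meets $\Sigma$ only in $0$, since $x$ and $y$ are negative on $(-1,-1,-1,-1)$. Thus, inside $\Sigma$, the function $\phi$ bends exactly along
\begin{equation}\label{eq:five}
\langle\ell_1,n\rangle,\quad\langle\ell_2,n\rangle,\quad\langle n,n'\rangle,\quad\langle n',\ell_3\rangle,\quad\langle n',\ell_4\rangle.
\end{equation}
A point of $A$ with $s=0$ or $t=0$ has all coordinates divisible by $7$. So the two compact facets are unimodular triangles. Hence each inner ray $\tau$ in the cones (\ref{eq:five}) gives a single rational curve $E(\tau)$, and these curves form a tree. The link is a rational homology sphere.
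\end{para}

\begin{para}{\bf Normality.}
Since $\phi$ is linear on each facet of $\Sigma$, the germ $X$ contains no one-dimensional orbit. So $X\setminus0$ is smooth. It remains to show that $\omega_Y(X)$ has depth three at $0$. Then its canonical dual $\cO_Y(-X)$ has depth three, and $\cO_{X,0}$ has depth two.

The reflexive module $\omega_Y(X)$ is spanned by the $p\in A$ with all $\ell_i(p)\geq1$. By \cite[Theorem 9.1.3]{CLS}, its local cohomology $H^2_{0}=H^1(Y\setminus0,\omega_Y(X))$ is spanned by those $p\in A$ for which $\{i:\ell_i(p)\leq0\}$ equals $\{1,4\}$ or $\{2,3\}$. On $A$ we have
\[\ell_1+\ell_4=42-(s+t),\qquad\ell_2+\ell_3=21-(s+t),\qquad7\mid s+t.\]
This excludes $\{1,4\}$. In the other case $s+t\in\{21,28,35\}$, and
\[7s<6x\leq8t,\qquad7t<6y\leq8s.\]
By symmetry assume $s\geq t$. Then $(s,t)$ is $(11,10)$, $(14,14)$ or $(18,17)$. The first pair forces $x=13$ and $y=15$, against $6y\leq8s$. The second forces $x\in\{17,18\}$ and the third $x=22$, both against $x\equiv-2s\bmod7$. So the local cohomology vanishes and $X$ is normal.
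\end{para}

\subsection{A step which is never exact}
The final argument is modelled on one of N\'emethi and Okuma \cite[\S2]{NO}. Consider the points
\[P=(13,15,11,10),\qquad Q=(15,13,10,11)\]
of $A$. They satisfy $\ell_1(P)=\ell_2(P)=\ell_3(Q)=\ell_4(Q)=1$ and $\ell_3(P)=-1$.

Define a cycle $l^*$ as follows. Along $E(\tau)$, its coefficient is the pole order of $\omega_P$ if $\tau$ lies in one of the first two cones (\ref{eq:five}). It is the pole order of $\omega_Q$ for the last two cones, and the larger of the two orders for $\langle n,n'\rangle$. These prescriptions agree at $n$ and $n'$, where they give $12$.

\begin{lemma}\label{lem:star}
(i) $(K+l^*,E_v)\geq0$ for every exceptional curve $E_v$.

(ii) Along each $E_v$, the pole order of every holomorphic $2$-form on $X\setminus0$ is smaller than the coefficient of $l^*$.
\end{lemma}

\begin{proof}
(i) By (\ref{eq:div}), $\omega_P$ has no pole along the non-compact curves of $\ell_1,\ell_2$, and $\omega_Q$ has none along those of $\ell_3,\ell_4$. So near $E_v$ one of the two forms is a section of $\omega(l^*)$ which does not vanish identically on $E_v$.

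(ii) By \ref{par:adj} it suffices to treat $\omega_p$, where $p=(x,y,s,t)$ has all $\ell_i(p)\geq1$. We claim that $s,t\leq9$. Assume $s\geq t$. From $\ell_1+2\ell_2=42+6t-9s\geq3$ we get $s+2(s-t)\leq13$. If $s\geq10$, then $7\mid s+t$ leaves only $(s,t)=(11,10)$. Then $\ell_1(p)=\ell_2(p)=1$, so $p=P$, which contradicts $\ell_3(p)\geq1$.

Thus $p-P$ is positive on $n,n'$ and non-negative on $\ell_1,\ell_2$. Likewise $p-Q$ is positive on $n,n'$ and non-negative on $\ell_3,\ell_4$. The statement follows from (\ref{eq:div}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ex}]
Take any path to a cycle $Z\gg0$, and consider the first step with $l_{i+1}\geq l^*$. The effective cycle $l_{i+1}-l^*$ does not contain $E_{v(i)}$. By Lemma~\ref{lem:star}(i), $\deg\cM_i\geq0$, so the step has positive cost. By Lemma~\ref{lem:star}(ii), its jump is zero. Hence no path to $Z$ is exact, and $p_g<\Pa=\Pt$ by Proposition~\ref{prop:path}(ii).
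\end{proof}

\end{document}
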